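\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\BN{\mathbf{N}}
\newcommand\CC{\mathcal{C}}
\newcommand\CT{\mathcal{T}}
\newcommand\CP{\mathcal{P}}
\newcommand\CR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\He{He}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Szeg\H{o} and Steklov thresholds]{Central Limit Theorem for the real roots of random orthogonal polynomials: the Szeg\H{o} and Steklov thresholds}
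\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of real roots of a Gaussian random orthogonal polynomial has linear variance and is asymptotically normal, along a set of degrees of density one, under the local Szeg\H{o} condition alone. For weights bounded from below (Steklov's condition) this holds along all degrees. No regularity, continuity or boundedness is assumed, and the results cover the total number of real roots. Both conditions are sharp. If the lower bound on the weight vanishes at one point, however slowly, the variance can be superlinear and the limit laws non-Gaussian. If the logarithm of the weight is only assumed to lie in every $L^p$ with $p<1$, this can happen on a set of degrees of positive upper density.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite positive measure $\mu$ whose support is an infinite compact subset of $\R$, and let $p_0,p_1,\dots$ be its orthonormal polynomials. After an affine change of variable, $\supp\mu\subset[-1,1]$. Our subject is the number $N_n(I)$ of roots in an interval $I$ of
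$$H_n(x)=\sum_{j=0}^n\xi_jp_j(x),$$
where the $\xi_j$ are independent standard Gaussians.

The leading term $n/\sqrt3$ of the expected number of real roots was found by Das \cite{Das} for Legendre polynomials, and by Lubinsky, Pritsker and Xie \cite{LPX} for large classes of measures. Fluctuations were first understood for trigonometric polynomials, by Granville and Wigman \cite{GW} and Aza\"is and Le\'on \cite{AL}, and for Chebyshev polynomials, by Aza\"is, Dalmao and Le\'on \cite{ADL}. For a general class of measures Xie \cite{Xie} bounded the variance by $o(n^2)$. Its asymptotics are due to Lubinsky and Pritsker \cite{LP}, and the Central Limit Theorem to Do, H.~Nguyen, O.~Nguyen and Pritsker \cite{DNNP}.

\begin{theorem}[Fluctuations for bounded orthonormal systems \cite{LP,DNNP}]\label{thm:known}
Let $\mu$ be regular in the sense of Stahl, Totik and Ullman, and let $\nu$ be the equilibrium measure of its support. Suppose that $\mu$ is absolutely continuous on $[a',b']$ with a positive continuous density, and that
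\begin{equation}\label{eq:bounded}
\sup_n\|p_n\|_{L^\infty[a',b']}<\infty .
\end{equation}
If $I=[a,b]\subset(a',b')$, then $\E N_n(I)/n\to\nu(I)/\sqrt3$ and $\Var N_n(I)/n\to c_*\nu(I)$, where $c_*>0$ is an explicit absolute constant. Moreover, $N_n(I)$ is asymptotically normal.
\end{theorem}

Under the same hypotheses Gass \cite{Gass} obtained the asymptotics of all cumulants. Later work treats varying weights \cite{LP2}, concentration \cite{ANW}, rates of convergence for trigonometric polynomials \cite{HSW}, and Weyl polynomials with general coefficients \cite{AN}.

The decay of correlations in \cite{LP,DNNP,Gass} comes from \eqref{eq:bounded}. Steklov conjectured that $p_n(x)$ stays bounded whenever the weight is bounded below. Rakhmanov \cite{Rak} disproved this, and \eqref{eq:bounded} can fail even for positive continuous weights \cite{Amb}; see \cite{ADT} for the sharp growth. One would like to know which measures really produce Gaussian fluctuations. We show that there are two thresholds, given by two classical conditions.

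Write $\mu'$ for the density of the absolutely continuous part of $\mu$, and put
$$w(\theta)=\pi\mu'(\cos\theta)|\sin\theta|,\qquad \theta\in\T=\R/2\pi\mathbb Z .$$
Let $U$ be a relatively open subinterval of $[-1,1]$ and $\widetilde U=\{\theta\in\T:\cos\theta\in U\}$. In the next two theorems \emph{either $I=[a,b]\subset U$ with $a<b$, or $U=[-1,1]$ and $I=\R$}.

\begin{theorem}[Central Limit Theorem in the Szeg\H{o} class, the main result]\label{thm:szego}
Assume only that
\begin{equation}\label{eq:szego}
\int_{\widetilde U}\log w(\theta)\,d\theta>-\infty .
\end{equation}
Then $\E N_n(I)\asymp n$, and as $n\to\infty$ along a set of integers of density one,
\begin{equation}\label{eq:CLT}
\frac{\Var N_n(I)}{\E N_n(I)}\to\sqrt3\,c_*\qquad\text{and}\qquad
\overline N_n:=\frac{N_n(I)-\E N_n(I)}{\sqrt{\Var N_n(I)}}\xrightarrow{d}\BN(0,1).
\end{equation}
\end{theorem}

\begin{theorem}[Central Limit Theorem in the Steklov class]\label{thm:steklov}
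If $\mu$ is absolutely continuous on $U$ and $w\ge c>0$ almost everywhere on $\widetilde U$, then \eqref{eq:CLT} holds along all $n$.
\end{theorem}

The measure need not be regular, and in Theorem \ref{thm:szego} its singular part is arbitrary. The following result shows that both hypotheses are sharp.

\begin{theorem}[Failure of the Central Limit Theorem]\label{thm:sharp}
Let $\theta_0\in(0,\pi)$, and let $I$ be an interval, possibly $\R$, with $\cos\theta_0$ in its interior. There is a constant $B$ with the following property. In each of the two cases below one can find an absolutely continuous $\mu$ and an infinite set $\mathcal N$ of degrees along which
\begin{equation}\label{eq:fail}
\Var N_m(I)/m\to\infty\qquad\text{and}\qquad \E\big(|\overline N_m|-B\big)_+^2\to0 .
\end{equation}
\begin{enumerate}[(a)]
\item $w\ge w_*$, where $w_*\not\equiv0$ is any prescribed even, continuous, nonnegative function with $w_*(\theta_0)=0$.
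\item $w\le1$, $\log w\in L^p(\T)$ for every $p<1$, and $\mathcal N$ contains all the integers in $[n,2n)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

By \eqref{eq:fail}, every limit law of $\overline N_m$ along $\mathcal N$ has variance one and bounded support, so none is Gaussian.

For regular measures the normalization in \eqref{eq:CLT} can be made explicit.

\begin{corollary}[Regular measures]\label{cor}
If $\mu$ is also regular, then $\Var N_n(I)/n\to c_*\nu(I)$ along the degrees in Theorems \ref{thm:szego} and \ref{thm:steklov}. In particular, every measure on $[-1,1]$ with $\log w\in L^1(\T)$ satisfies
$$\frac{N_n(\R)-\E N_n(\R)}{\sqrt{c_*n}}\xrightarrow{d}\BN(0,1)$$
along a set of density one.
\end{corollary}

\begin{remark}
Given any increasing $\Phi:(0,\infty)\to(0,\infty)$, one can choose $w_*$ in (a) with $\int\Phi(1/w_*)<\infty$. So no integrability condition on $1/w$ short of boundedness gives the Central Limit Theorem for all $n$, and the exceptional degrees in Theorem \ref{thm:szego} cannot be removed. By (b), the condition $\log w\in L^1$ cannot be relaxed in the $L^p$ scale.
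\end{remark}

The main new ingredients are two variance inequalities that hold for every measure (Propositions \ref{prop:A} and \ref{prop:B}). The first identifies the local correlation length with the relative increment, from one degree to the next, of a $2\times2$ Gram determinant. These increments telescope over the degrees, and \eqref{eq:szego} is what bounds their sum. The second replaces pointwise decay of correlations by a Bessel inequality. With them we show that sets of small measure contribute little to the variance. On the remaining set we use the universality theorem of Eichinger, Luki\'c and Simanek \cite{ELS} and the Wiener chaos scheme of \cite{KL,ADL,DNNP}. The expansion over quadrature nodes used below is familiar from de Branges spaces \cite{AMO}. The device of adding masses at such nodes, which gives Theorem \ref{thm:sharp}(a), goes back to Rakhmanov \cite{Rak}.

We do not know whether a singular part may be allowed in Theorem \ref{thm:steklov}, and we do not treat non-Gaussian coefficients.

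\subsection{Some preparations}

Throughout, $n$ is large and $n\le m<2n$, and all estimates are uniform in $m$. Let $\sigma$ be the even measure on $\T$ whose image under $\cos$ is $\mu$. Its absolutely continuous part is $w\,d\theta/2\pi$. We write $\|\cdot\|$ for the norm in $L^2(\sigma)$, $\|\cdot\|_p$ for norms of random variables, and $d(\cdot,\cdot)$ for the distance on $\T$. Let $\CT_m$ and $\CC_m$ be the trigonometric and the cosine polynomials of degree at most $m$. Put
$$T_m(z)=H_m(\cos z),\qquad K_m(z,z')=\E\, T_m(z)\overline{T_m(z')},\qquad K_m(z)=K_m(z,z).$$
Thus $K_m$ is the reproducing kernel of $\CC_m$. Let $Z_m(S)$ be the number of zeros of $T_m$ in $S\subset\C$, and let $D(\theta,h)$ be the closed disc with center $\theta$ and radius $h$. The \emph{nodes} are the zeros of $p_{m+1}(\cos\theta)$. They are all real.

For $\theta\in(0,\pi)$ define
$$X_\theta=\frac{T_m(\theta)}{\sqrt{K_m(\theta)}},\qquad v(\theta)=\|X'_\theta\|_2,\qquad Y_\theta=\frac{X'_\theta}{v(\theta)} .$$
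Then $X_\theta,Y_\theta$ are independent standard Gaussians, and $\E Z_m(S)=\frac1\pi\int_Sv$ for $S\subset(0,\pi)$ by the Kac--Rice formula. Let $V_\theta\subset\CC_m$ be the plane spanned by the vectors representing $P\mapsto P(\theta)$ and $P\mapsto P'(\theta)$, and let $\Pi_\theta$ be the orthogonal projection onto it. The number
$$r(\theta,\theta')=\|\Pi_\theta\Pi_{\theta'}\|$$
is the operator norm of the covariance matrix between $(X_\theta,Y_\theta)$ and $(X_{\theta'},Y_{\theta'})$.

\subsubsection{Gram determinants and local ratios}
Let $\varphi_j(\zeta)$, $\zeta=e^{i\theta}$, be the orthonormal polynomials of $\sigma$ on the unit circle. For a polynomial $p$, let $\mathbf j_z(p)$ be the column vector $(p(e^{iz}),p(e^{i\bar z}))$ if $z\notin\R$, and $(p(e^{iz}),p'(e^{iz}))$ if $z\in\R$. Set
$$G_k(z)=\sum_{j=0}^k\mathbf j_z(\varphi_j)\mathbf j_z(\varphi_j)^*,\qquad \beta_m(z)=\frac{\det G_{2m+1}(z)}{\det G_{2m}(z)}-1 .$$

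A \emph{cell} is an interval $Q\subset[0,\pi]$ with $\frac1{2n}\le|Q|\le\frac1n$. Let $\theta_Q$ be its center and $\ell_Q$ the number of nodes within $4/n$ of $\theta_Q$. Put
\begin{gather*}
W_n(\theta)=n\int\frac{d\sigma(s)}{(1+nd(s,\theta))^2},\qquad \chi_Q(s)=\frac1{(1+nd(s,\theta_Q))^2},\\
\CR_Q=\frac{W_n(\theta_Q)}n\sup_{D(\theta_Q,22/n)}K_{3n}.
\end{gather*}
Families of intervals will always have disjoint interiors. In particular $\sum_Q\chi_Q\lesssim1$ for a family of cells.

The following deterministic estimates are proved in Section \ref{sec:bounds}.

\begin{lemma}\label{lem:bounds}
There is an absolute constant $C_0\ge2$ such that the following hold for every $\mu$, with absolute implied constants.
\begin{enumerate}[(i)]
\item If $\theta,\theta'$ are real and $|\theta'-\theta|\le h\le1$, then $\beta_m(\theta')\lesssim\beta_m(\theta+ih)$.
\item If $\theta,\theta'\in(0,\pi)$ both satisfy $C_0\beta_m(\cdot)\le\dist(\cdot,\{0,\pi\})$, then
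$$r(\theta,\theta')\lesssim\frac{\beta_m(\theta)+\beta_m(\theta')}{|\theta-\theta'|}.$$
\item For real $\theta$ and $1/n\le h\le1$,
$$K_n(\theta)\gtrsim\frac n{W_n(\theta)},\qquad \det G_{2n}(\theta+ih)\gtrsim\frac{n^2}{W_n(\theta)^2}.$$
\item If $Q$ is a cell with $\dist(Q,\{0,\pi\})\ge C_0/n$, then for $\theta\in Q$ and $P\in\CC_m$,
$$\|\Pi_\theta P\|^2\lesssim4^{-\ell_Q}\CR_Q\int|P|^2\chi_Q\,d\sigma .$$
\end{enumerate}
\end{lemma}

\section{Orthogonal polynomials for an arbitrary measure: proof of Lemma \ref{lem:bounds}}\label{sec:bounds}

Let $\varphi=\varphi_{2m+1}$, and let $\varphi^*$ be its reversed polynomial. We start from the Christoffel--Darboux formula on the circle \cite{Simon},
\begin{equation}\label{eq:CD}
(1-\zeta\overline{\zeta'})\sum_{j=0}^{2m}\varphi_j(\zeta)\overline{\varphi_j(\zeta')}=\varphi^*(\zeta)\overline{\varphi^*(\zeta')}-\varphi(\zeta)\overline{\varphi(\zeta')} .
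\end{equation}
Put $[p]_z=G_{2m}(z)^{-1/2}\mathbf j_z(p)$, so that $\beta_m(z)=|[\varphi]_z|^2$. There is a matrix $\Lambda_z$, with eigenvalues $e^{iz}$ and $e^{i\bar z}$, such that $[\zeta p]_z=\Lambda_z[p]_z$ for all $p$. With $\Gamma=\Gamma(z,z')=\sum_{j\le2m}[\varphi_j]_z[\varphi_j]_{z'}^*$, formula \eqref{eq:CD} gives
\begin{equation}\label{eq:matrixCD}
\Gamma-\Lambda_z\Gamma\Lambda_{z'}^*=[\varphi^*]_z[\varphi^*]_{z'}^*-[\varphi]_z[\varphi]_{z'}^* .
\end{equation}
For $z=z'$ we have $\Gamma=\mathrm{Id}$. Since $\operatorname{tr}\Lambda_z\Lambda_z^*\ge2|\det\Lambda_z|=2$, taking traces gives
\begin{equation}\label{eq:star}
|[\varphi^*]_z|^2\le\beta_m(z).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
(i) Let $q=\varphi^*\pm\varphi$. By \eqref{eq:star} and the parallelogram law, it suffices to show $|[q]_{\theta'}|\lesssim|[q]_{\theta+ih}|$ for both signs.

Since $\varphi/\varphi^*$ is a Blaschke product of degree $2m+1$, the polynomial $q$ has $2m+1$ distinct zeros $\zeta_k$, all on the circle. By \eqref{eq:CD}, suitable multiples $c_kq(\zeta)/(\zeta-\zeta_k)$ form an orthonormal basis of the polynomials of degree at most $2m$. Let $a=e^{iz}$ and $b=e^{i\bar z}$. By continuity we may assume $q(a)q(b)\ne0$.

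The number $|[q]_z|$ is the maximum of $|\lambda(q)|/\|\lambda\|$, where $\lambda$ runs over linear combinations of the two coordinates of $\mathbf j_z$, and $\|\lambda\|$ is its norm on polynomials of degree at most $2m$. Write $\lambda(p)=\lambda_1(p/q)$, where $\lambda_1$ is another such combination. Then
$$\lambda_1\Big(\frac1{\,\cdot-t}\Big)=\frac{A-\lambda_1(1)t}{(a-t)(b-t)},$$
and the pair $(A,\lambda_1(1))\in\C^2$ is arbitrary. As $\lambda(q)=\lambda_1(1)$, we get
$$|[q]_z|^{-2}=\min_{A\in\C}\sum_k\frac{|c_k|^2|A-\zeta_k|^2}{|a-\zeta_k|^2|b-\zeta_k|^2}.$$
Now $|a-e^{is}||b-e^{is}|=2(\cosh\Im z-\cos(s-\Re z))$. The claim follows from the inequality $1-\cos(s-\theta')\lesssim\cosh h-\cos(s-\theta)$.

(ii) For real $\theta$ write $\Lambda_\theta=e^{i\theta}\mathrm{Id}+M$ with $M$ nilpotent. In an orthonormal basis in which $M$ is triangular, the off-diagonal entries of $\Lambda_\theta\Lambda_\theta^*$ have modulus $\|M\|$. So \eqref{eq:matrixCD} with $z=z'=\theta$ and \eqref{eq:star} give $\|M\|\le2\beta_m(\theta)$.

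Let $\mathcal V_\theta\subset\CT_m$ be the complex plane representing value and derivative at $\theta$. Multiplication by $e^{-im\theta}$ identifies the polynomials of degree at most $2m$ with $\CT_m$. Hence $\|\Gamma(\theta,\theta')\|\le1$ is the cosine of the angle between $\mathcal V_\theta$ and $\mathcal V_{\theta'}$. Expanding $\Lambda_\theta$ and $\Lambda_{\theta'}$ in \eqref{eq:matrixCD} yields
\begin{equation}\label{eq:angle}
d(\theta,\theta')\,\|\Gamma(\theta,\theta')\|\lesssim\beta_m(\theta)+\beta_m(\theta')
\end{equation}
when the right side is at most $1$. In the other case \eqref{eq:angle} is trivial.

The reflection $\iota P(s)=P(-s)$ is unitary on $\CT_m$ and maps $\mathcal V_\theta$ onto $\mathcal V_{-\theta}$. Also $\beta_m(-\theta)=\beta_m(\theta)$, and $(1+\iota)\mathcal V_\theta$ is the complexification of $V_\theta$. If $C_0$ is large, \eqref{eq:angle} gives $\|\Gamma(\theta,-\theta)\|\le\frac12$, so $\|P+\iota P\|\ge\|P\|$ on $\mathcal V_\theta$. The same holds at $\theta'$. Therefore
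$$r(\theta,\theta')\le2\|\Gamma(\theta,\theta')\|+2\|\Gamma(\theta,-\theta')\| .$$
We conclude by \eqref{eq:angle}, since $d(\theta,-\theta')\ge|\theta-\theta'|$.

(iii) Let $k=\lfloor n/10\rfloor$ and $F_\theta(s)=\frac1{2k+1}\sum_{|j|\le k}e^{ij(s-\theta)}$. For $|\Im s|\le2/n$,
\begin{equation}\label{eq:dirichlet}
|F_\theta(s)|+|F_\theta'(s)|/n\lesssim(1+nd(\Re s,\theta))^{-1}.
\end{equation}
Thus $\|F_{\pm\theta}\|^2\lesssim W_n(\theta)/n$. The polynomial $F_\theta^2+F_{-\theta}^2\in\CC_n$ is at least $1$ at $\theta$, which gives the first bound.

For the second, define $p_\pm(e^{is})=e^{ins}e^{\pm ik(s-\theta)}F_\theta(s)$, of degree at most $2n$, and let $z=\theta+ih$. Since $F_\theta(z)=F_\theta(\bar z)\ge1$,
$$1\lesssim2\sinh(2kh)\le|\det(\mathbf j_z(p_+),\mathbf j_z(p_-))|\le\|p_+\|\,\|p_-\|\sqrt{\det G_{2n}(z)} .$$

(iv) Consider the cosine polynomials
$$P_1=F_\theta+F_{-\theta},\qquad P_2(s)=F_\theta(s)\sin k(s-\theta)-F_{-\theta}(s)\sin k(s+\theta).$$
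By \eqref{eq:dirichlet}, the matrix with rows $(P_i(\theta),P_i'(\theta)/k)$ is $\mathrm{Id}+O(1/C_0)$. Among the elements of $\CC_m$ with the same value and derivative at $\theta$ as $P$, the one of least norm is $\Pi_\theta P$. Comparing it with a combination of $P_1,P_2$ and using Cauchy's estimate, we get
$$\|\Pi_\theta P\|^2\lesssim\frac{W_n(\theta_Q)}n\sup_{D(\theta_Q,2/n)}|P|^2 .$$
On this disc $|F_{\theta_Q}+F_{-\theta_Q}|\ge\frac12$. Since $P(F_{\theta_Q}+F_{-\theta_Q})\in\CC_{3n}$ and $|P|^2d\sigma$ is even,
$$|P(z)|^2\lesssim K_{3n}(z)\int|P|^2\chi_Q\,d\sigma,\qquad z\in D(\theta_Q,2/n).$$

It remains to show that $K_{3n}(z)\lesssim4^{-\ell_Q}K_{3n}(z')$, where $z'=\Re z+20i/n$. By Gauss quadrature, the Lagrange polynomials at the zeros of $p_{3n+1}$ give an orthogonal basis of $\CC_{3n}$. Between two zeros of $p_{m+1}$ there is a zero of $p_{3n+1}$ \cite[Theorem 3.3.3]{Szego}. So each basis element is a constant times a product of factors $\sin\frac{z-t}2$ with $t$ real, and at least $\ell_Q-2$ of these have $|t-\theta_Q|\le4/n$. Recall that $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$. When $z$ is replaced by $z'$, no factor decreases in modulus, and those $\ell_Q-2$ factors at least double.
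\end{proof}

\section{Two variance inequalities}\label{sec:var}

In this section $\mu$ is still arbitrary and the implied constants are absolute. We first count roots locally.

\begin{lemma}\label{lem:count}
Let $\theta$ be real and $0<h\le1$.
\begin{enumerate}[(i)]
\item $\|Z_m(D(\theta,h))\|_4\lesssim1+\log\big(\sup_{D(\theta,2h)}K_m/K_m(\theta)\big)$.
\item If $[\theta-4h,\theta+4h]$ contains $\ell$ nodes, then $Z_m(D(\theta,h))\le2\ell+Y$ with $\|Y\|_4\lesssim1$.
\item $\|N_m(\{|x|\ge\cosh\frac1n\})\|_4\lesssim\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a nonzero complex linear combination of the $\xi_j$. Then $|G|^2/\E|G|^2$ has the law of $\lambda\xi_0^2+(1-\lambda)\xi_1^2$ for some $\lambda\in[\frac12,1]$, so its logarithm is bounded in $L^4$. In Jensen's formula we may therefore replace $\log|G|$ by $\frac12\log\E|G|^2$, with an error bounded in $L^4$. Applied to $T_m$ on $D(\theta,2h)$, this gives (i).

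Let $t_k$ be the nodes in $(0,\pi)$. In the Lagrange basis,
$$G(z):=\frac{T_m(z)}{p_{m+1}(\cos z)}=\sum_k\frac{c_kg_k}{\cos z-\cos t_k},$$
with real constants $c_k$ and independent standard Gaussians $g_k$. Let $z_0=\theta+ih$. For $|z-z_0|=4h$ and real $t$ we have $|\sin\frac{z_0-t}2|\le(1+Ch/|\Im z|)|\sin\frac{z-t}2|$. Hence
$$\E|G(z)|^2\le(1+Ch/|\Im z|)^4\,\E|G(z_0)|^2 .$$
The logarithm of this factor has bounded mean over the circle. In Jensen's formula for $G$ on $D(z_0,4h)$, each zero in $D(\theta,h)$ has weight at least $\log2$, and each pole has weight at most $\log4$. Almost surely $T_m$ vanishes at no node, and (ii) follows.

With $\zeta=e^{iz}$ we have
$$\frac G{2\zeta}=\sum_k\frac{c_kg_k}{(1-\zeta e^{it_k})(1-\zeta e^{-it_k})}.$$
This function is analytic for $|\zeta|<1$, and its second moment varies by a bounded factor on each disc $|\zeta-\zeta_0|\le(1-|\zeta_0|)/2$. So its number of zeros in the concentric disc of half that radius is bounded in $L^4$. The segment $[-e^{-1/n},e^{-1/n}]$ is covered by $O(\log n)$ such discs, which gives (iii).
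\end{proof}

\begin{lemma}\label{lem:cov}
Let $S,S'\subset(0,\pi)$ be finite unions of intervals. If $|\E X_\theta X_{\theta'}|\le\frac12$ on $S\times S'$, then
\begin{equation}\label{eq:cov1}
|\Cov(Z_m(S),Z_m(S'))|\lesssim\int_S\int_{S'}r(\theta,\theta')^2v(\theta)v(\theta')\,d\theta'd\theta .
\end{equation}
In all cases,
\begin{equation}\label{eq:cov2}
|\Cov(Z_m(S),Z_m(S'))|\lesssim\|Z_m(S)\|_2\,\|Z_m(S')\|_2\,\sup_{S\times S'}r^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the Kac--Rice formula \cite{AW}, the covariance in \eqref{eq:cov1} is the integral of $v(\theta)v(\theta')$ times
$$\frac{\sqrt{\Omega_{11}\Omega_{22}-\Omega_{12}^2}+\Omega_{12}\arcsin\big(\Omega_{12}/\sqrt{\Omega_{11}\Omega_{22}}\big)}{\pi^2\sqrt{1-(\E X_\theta X_{\theta'})^2}}-\frac1{\pi^2},$$
where $\Omega$ is the covariance matrix of $(Y_\theta,Y_{\theta'})$ given $X_\theta=X_{\theta'}=0$. This expression is bounded. It is also $O(r^2)$ for small $r$, since $\Omega_{ii}=1+O(r^2)$ and $\Omega_{12}=O(r)$. This proves \eqref{eq:cov1}, and with it \eqref{eq:cov2} when $\sup r\le\frac12$. Otherwise \eqref{eq:cov2} follows from the Cauchy--Schwarz inequality.
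\end{proof}

\begin{proposition}\label{prop:A}
Consider a finite family of intervals $Q\subset[0,\pi]$ with $\|Z_m(Q)\|_2\le An|Q|$. Put $h_Q=|Q|+\min(1,\sup_Q\beta_m)$. Then every finite union of intervals $S\subset\bigcup Q$ satisfies
$$\Var Z_m(S)\lesssim A^2n^2\sum_Q|Q|h_Q .$$
\end{proposition}

\begin{proof}
We split the family into three classes, which may be treated separately.

The first class consists of the $Q$ with $\dist(Q,0)<C_0h_Q$. Such a $Q$, together with all the intervals to its left, has total length at most $(C_0+1)h_Q$. So within this class $(\sum|Q|)^2\lesssim\sum|Q|h_Q$, and the triangle inequality in $L^2$ suffices. The second class is defined and treated in the same way, with $\pi$ in place of $0$.

For the remaining intervals $h_Q<1$, and Lemma \ref{lem:bounds}(ii) applies. By \eqref{eq:cov2} and symmetry, their contribution is at most a constant times
$$A^2n^2\sum_Q|Q|\sum_{Q':\,h_{Q'}\le h_Q}|Q'|\min\Big(1,\frac{h_Q^2}{\dist(Q,Q')^2}\Big).$$
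Here $|Q|,|Q'|\le h_Q$, so the inner sum is $\lesssim\int_\R h_Q^2(h_Q^2+s^2)^{-1}ds=\pi h_Q$.
\end{proof}

\begin{proposition}\label{prop:B}
Every family of cells at distance at least $C_0/n$ from $\{0,\pi\}$ satisfies
$$\Var Z_m\Big(\bigcup Q\Big)\lesssim\sum_Q\CR_Q .$$
\end{proposition}

\begin{proof}
Let $L_Q=1+\ell_Q$. By Lemma \ref{lem:count}(ii), $\|Z_m(Q)\|_2\lesssim L_Q$. The curve $(X_\theta)_{\theta\in Q}$ in $L^2$ has length $\int_Qv\lesssim L_Q$, so it has a $\frac18$-net indexed by $O(L_Q)$ points of $Q$. Let $\eta_Q$ be the measure $v\,d\theta$ on $Q$ plus a mass $L_Q$ at each of these points. Its total mass is $O(L_Q^2)$.

For any two cells we have
$$|\Cov(Z_m(Q),Z_m(Q'))|\lesssim\iint r^2\,d\eta_Q\,d\eta_{Q'} .$$
Indeed, either \eqref{eq:cov1} applies, or $r\ge\frac14$ at some pair of net points. In the second case the right side is at least $L_QL_{Q'}/16$.

Put $b_Q=L_Q^24^{-\ell_Q}\CR_Q$. Fix $\theta\in Q$ and an orthonormal basis $e_1,e_2$ of $V_\theta$. Since $r(\theta,\theta')^2\le\|\Pi_{\theta'}e_1\|^2+\|\Pi_{\theta'}e_2\|^2$, Lemma \ref{lem:bounds}(iv) gives
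$$\sum_{Q':\,b_{Q'}\le b_Q}\int r(\theta,\theta')^2d\eta_{Q'}(\theta')\lesssim b_Q\int(e_1^2+e_2^2)\sum_{Q'}\chi_{Q'}\,d\sigma\lesssim b_Q .$$
Integrating against $\eta_Q$ and using symmetry, we bound the variance by a constant times $\sum_QL_Q^2b_Q\lesssim\sum_Q\CR_Q$.
\end{proof}

\section{The contribution of sets of small measure}\label{sec:small}

In Sections \ref{sec:small}--\ref{sec:proof} we assume \eqref{eq:szego}, and constants may depend on $\mu$, $U$ and $I$. Let
$$J=\{\theta\in[0,\pi]:\cos\theta\in I\},\qquad f=1_{\widetilde U}\log^+(1/w)\in L^1(\T).$$
For periodic $g\ge0$ write $\CP_yg(\theta)=\frac1\pi\int_\R\frac{y\,g(s)\,ds}{(\theta-s)^2+y^2}$, and note that $\CP_yg(\theta)/y$ decreases in $y$. Define
$$y_n(\theta)=\inf\{y>0:\CP_yf(\theta)\le ny\},\qquad M_n=1+ny_n+\log^+W_n .$$
(The same kind of height function appears in Biane's description of free convolution \cite{Biane}.)

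\begin{lemma}\label{lem:majorant}
\begin{enumerate}[(i)]
\item The functions $M_n$ are uniformly integrable on $\T$, and $\sup_nM_n<\infty$ almost everywhere.
\item If $\theta\in J$ and $\max(1/n,y_n(\theta))\le h\le1$, then $|P(z)|^2\le ne^{Cnh}\|P\|^2$ for all $P\in\CT_{3n}$ and $z\in D(\theta,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The second assertion follows from the maximal theorem, since $ny_n\le\sup_y\CP_yf$. As $W_n$ is bounded in $L^1$, the functions $\log^+W_n$ are uniformly integrable.

To treat $ny_n$, let $g=(f-A)_+$ and $\tilde y=\inf\{y>0:\CP_yg\le ny/2\}$. Then $ny_n\le2A+n\tilde y$, and $\int g\to0$ as $A\to\infty$. So it suffices to prove that
\begin{equation}\label{eq:CZ}
\int_\T n\tilde y\lesssim\int_\T g .
\end{equation}
We use a Calder\'on--Zygmund decomposition. Let $c$ be a small absolute constant, and consider the maximal dyadic arcs $\Delta$ with $\int_\Delta g>cn|\Delta|^2$. For $n\ge n_0(f)$ the whole circle is not one of them, so $\int_\Delta g\le4cn|\Delta|^2$. By Lebesgue's theorem, $g=0$ almost everywhere outside these arcs.

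Fix $y>0$. The arcs with $|\Delta|\le y$ put mass at most $12cny^2$ in any interval of length $y$. So they contribute at most $ny/4$ to $\CP_yg$ if $c$ is small. If $|\Delta|>y$, then
$$\int_{\T\setminus3\Delta}\CP_y(g1_\Delta)\lesssim\frac y{|\Delta|}\int_\Delta g\lesssim ny|\Delta| .$$
By Chebyshev's inequality, $|\{\tilde y>y\}|\le|\{\CP_yg>ny/2\}|\lesssim\sum_{|\Delta|>y}|\Delta|$. Integrating in $y$ gives $\int\tilde y\lesssim\sum|\Delta|^2\lesssim\frac1n\int g$, which is \eqref{eq:CZ}.

(ii) We follow the method of M\'at\'e, Nevai and Totik \cite{MNT}. Let $\|P\|=1$. Since $w$ is bounded below on a set of positive measure, $|P|\lesssim1$ on a set of measure $\gtrsim1$. The Remez inequality then gives $|P|\le e^{C_1n}$ on $\T$.

Let $\psi(s)=\cos^{2k}\frac{s-\theta}2$, with $k=O(n)$ so large that $\psi\le e^{-C_1n}$ outside $\widetilde U$. Then $P\psi$ has degree at most $N=3n+k$, and
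$$\int_\T|P\psi|^2e^{-f}\lesssim1,\qquad |\psi|\ge e^{-Cnh}\ \text{ on }D(\theta,h).$$
Define the polynomial $p$ by $p(e^{iz})=e^{iNz}P(z)\psi(z)$. Reflecting its zeros, we get a polynomial $\tilde p$ of degree at most $2N$ with no zeros in the open unit disc, with $|\tilde p|=|p|$ on the circle, and with $|\tilde p|\ge|p|$ inside.

For $|a|\ge1$ and $0<\rho\le\rho'\le1$ we have $|a-\rho'|\le|a-\rho|/\rho$. Hence, for $z=x+iy\in D(\theta,h)$ with $y\ge0$,
$$|p(e^{iz})|\le e^{2Nh}|\tilde p(e^{i(x+ih)})| .$$
By Jensen's inequality and Harnack's inequality,
$$\log|\tilde p(e^{i(x+ih)})|^2=\CP_hf(x)+\CP_h\big(\log(|P\psi|^2e^{-f})\big)(x)\le3nh+\log(C/h).$$
As $nh\ge1$, this proves (ii) for $y\ge0$. For $y<0$, apply it to $\overline{P(\bar z)}$.
\end{proof}

We now partition $J$ according to the size of $M_n$. Call an interval $Q$ \emph{admissible} if it contains a point $\theta^*_Q$ with $M_n(\theta^*_Q)\le n|Q|$. This forces $|Q|\ge1/n$, and $J$ is admissible for large $n$. Starting from $J$, bisect an interval whenever both of its halves are admissible. The process stops, and we call the final intervals \emph{blocks}. On one half of a block we have $M_n>n|Q|/2$, so
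\begin{equation}\label{eq:block}
n|Q|^2\le4\int_QM_n .
\end{equation}
By uniform integrability, $\max|Q|=o(n^{-1/2})$. Lemmas \ref{lem:bounds}(iii), \ref{lem:count}(i) and \ref{lem:majorant}(ii) give
\begin{equation}\label{eq:blockcount}
\|Z_m(D(\theta^*_Q,2|Q|))\|_4\lesssim n|Q| .
\end{equation}
If $I=\R$, the discs in \eqref{eq:blockcount} for the two end blocks contain $D(0,1/n)$ and $D(\pi,1/n)$. Together with Lemma \ref{lem:count}(iii), this shows that in all cases
\begin{equation}\label{eq:outside}
\|N_m(I)-Z_m(J)\|_2=o(\sqrt n).
\end{equation}
Finally, divide each block into cells. These \emph{cells of $J$} depend on $n$ but not on $m$.

\begin{proposition}\label{prop:small}
There is a function $\eps(\delta)$, tending to $0$ as $\delta\to0$, with the following property. If $S$ is a union of cells of $J$ and $|S|\le\delta$, then
$$\E Z_m(S)\le\eps(\delta)n\qquad\text{and}\qquad\frac1n\sum_{m=n}^{2n-1}\Var Z_m(S)\le\eps(\delta)n .$$
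Under the hypotheses of Theorem \ref{thm:steklov}, $\Var Z_m(S)\le\eps(\delta)n+o(n)$ for every $m$.
\end{proposition}

\begin{proof}
Let $S^*$ be the union of the blocks that contain a cell of $S$. Those with $n|Q|\le\delta^{-1/2}$ have total length at most $2\delta^{1/2}$. The others have total length at most $4\delta^{1/2}\int M_n$, by \eqref{eq:block}. So $|S^*|\lesssim\delta^{1/2}$, and \eqref{eq:blockcount} gives the bound on the mean.

For a block $Q$ let $z=\theta_Q^*+i|Q|$. Bounding the determinant by the product of the diagonal entries, we get $\det G_{4n}(z)\le n^2e^{Cn|Q|}$ from Lemma \ref{lem:majorant}(ii). Lemma \ref{lem:bounds}(iii) gives $\det G_{2n}(z)\gtrsim n^2e^{-2n|Q|}$. Since $\det G_k$ increases with $k$, Lemma \ref{lem:bounds}(i) yields
$$\sum_{m=n}^{2n-1}\min\big(1,\sup_Q\beta_m\big)\lesssim\sum_{m=n}^{2n-1}\log(1+\beta_m(z))\le\log\frac{\det G_{4n}(z)}{\det G_{2n}(z)}\lesssim n|Q| .$$
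Thus the average of $h_Q$ over $m$ is $O(|Q|)$. By Proposition \ref{prop:A}, \eqref{eq:blockcount} and \eqref{eq:block},
$$\frac1n\sum_{m=n}^{2n-1}\Var Z_m(S)\lesssim\sum_{\text{blocks }Q\subset S^*}n^2|Q|^2\le4n\int_{S^*}M_n .$$
The second bound now follows from uniform integrability.

Under the hypotheses of Theorem \ref{thm:steklov}, $f$ and hence $ny_n$ are bounded. So $\CR_Q\lesssim W_n(\theta_Q)\lesssim n\int_QW_n$ for every cell of $J$. Since $\sigma$ is absolutely continuous near $J$, the functions $W_n$ converge in $L^1(J)$, and so are uniformly integrable there. The $O(1)$ cells within $C_0/n$ of $\{0,\pi\}$ have $\|Z_m(Q)\|_2\lesssim\log n$ by Lemma \ref{lem:count}(i). Proposition \ref{prop:B} applies to the other cells, and gives
\[\Var Z_m(S)\lesssim n\int_SW_n+\log^2n .\qedhere\]
\end{proof}

\section{Wiener chaos decomposition on a large compact set}\label{sec:chaos}

We need the following result \cite[Theorem 1.2 and Corollary 1.3]{ELS}. Let $k_m(x,y)=\sum_{j\le m}p_j(x)\overline{p_j(y)}$. For any compactly supported $\mu$ and almost every $x$ with $\mu'(x)>0$,
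$$\frac1{k_m(x,x)}\,k_m\Big(x+\frac s{\mu'(x)k_m(x,x)},\,x+\frac t{\mu'(x)k_m(x,x)}\Big)\to\frac{\sin\pi(s-\bar t)}{\pi(s-\bar t)}$$
locally uniformly in $s,t\in\C$.

Put $\tau_m(\theta)=w(\theta)K_m(\theta)/m$. By Lemmas \ref{lem:bounds}(iii) and \ref{lem:majorant}, this sequence is bounded above and away from zero for almost every $\theta\in J$. Substituting $x=\cos\theta$, we find that for almost every $\theta\in J$,
\begin{equation}\label{eq:sine}
\frac1mK_m\Big(\theta+\frac sm,\theta+\frac tm\Big)-\frac{\sin(\tau_m(\theta)(s-\bar t))}{w(\theta)(s-\bar t)}\to0
\end{equation}
locally uniformly in $s,t\in\C$, and hence also with all derivatives.

Fix $0<\delta<|J|$. By Egorov's theorem there is a compact set $E\subset J\cap(0,\pi)$ with $|J\setminus E|\le\delta$ on which
\begin{itemize}
\item $w$, $1/w$, $M_n$, $\tau_m$ and $1/\tau_m$ are uniformly bounded;
\item the limits \eqref{eq:sine} and $\lim_{h\to0}\frac1h\int_{\theta-h}^{\theta+h}|w-w(\theta)|=0$ hold uniformly.
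\end{itemize}
In this section constants may also depend on $E$. Let $E_n$ be the union of the cells of $J$ that meet $E$. Then $|E_n\setminus E|\to0$. Moreover $v\lesssim n$ on $E_n$, and its cells satisfy $\CR_Q\lesssim1$ and $\|Z_m(Q)\|_4\lesssim1$.

Let $d_2$ be the quadratic Wasserstein distance between laws. Convergence in $d_2$ means convergence in distribution together with convergence of second moments.

\begin{proposition}\label{prop:good}
Let $s_m=\frac1\pi\int_E\tau_m$. Then $\E Z_m(E_n)/m=s_m/\sqrt3+o(1)$, and there is an absolute constant $c_0\ge0$ such that
$$d_2\Big(\frac{Z_m(E_n)-\E Z_m(E_n)}{\sqrt m},\ \BN(0,c_0s_m)\Big)\to0 .$$
\end{proposition}

The statement about the mean follows from $v/m=\tau_m/\sqrt3+o(1)$ on $E$. The rest of this section proves the second statement. Passing to subsequences, we may assume that $s_m$ converges.

\medskip
{\bf The decomposition.} Let $\He_k$ be the Hermite polynomials. Let $a_k$ be the Hermite coefficients of $|y|$, and let $b_k=\He_k(0)/(k!\sqrt{2\pi})$. Put
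$$f_q(\theta)=\sum_{k=0}^qb_ka_{q-k}\He_k(X_\theta)\He_{q-k}(Y_\theta).$$
As in \cite{KL,DNNP}, the component of $Z_m(S)$ in the $q$th chaos is $Z^{(q)}(S)=\int_Sf_qv$. To see this, let $\Psi$ belong to the $q$th chaos. The weighted Kac--Rice formula \cite{AW} gives
$$\E(\Psi Z_m(S))=\frac1{\sqrt{2\pi}}\int_S\E\big(\Psi|Y_\theta|\,\big|\,X_\theta=0\big)v(\theta)\,d\theta=\int_S\E(\Psi f_q(\theta))v(\theta)\,d\theta,$$
because $\E(\Psi\mid X_\theta,Y_\theta)$ is a linear combination of the products $\He_k(X_\theta)\He_{q-k}(Y_\theta)$.

We have $f_q=0$ for odd $q$. Also $\E f_q^2\le1$, since $k!b_k^2\le1$ and $\sum k!a_k^2=1$. Thus $f_q(\theta)$ is the multiple Wiener--It\^o integral $I_q(g_{q,\theta})$ of a symmetric tensor $g_{q,\theta}\in V_\theta^{\otimes q}$ with $q!\|g_{q,\theta}\|^2\le1$. In particular,
\begin{equation}\label{eq:rq}
|\E f_q(\theta)f_q(\theta')|\le r(\theta,\theta')^q .
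\end{equation}
The random variable in Proposition \ref{prop:good} equals $\sum_{q\ge2}I_q(g_q)$, where $g_q=m^{-1/2}\int_{E_n}g_{q,\theta}v(\theta)\,d\theta$.

\medskip
{\bf The criterion.} By \cite[Theorem 6.3.1]{NP}, such a series converges in distribution to $\BN(0,\sum\sigma_q^2)$ provided that
\begin{gather}
\|g_q\otimes_pg_q\|\to0\quad\text{for }1\le p<q,\label{eq:cross}\\
\Var I_q(g_q)\to\sigma_q^2<\infty\quad\text{for each }q,\label{eq:single}\\
\lim_{q_0\to\infty}\limsup_{n\to\infty}\sum_{q>q_0}\Var I_q(g_q)=0 .\label{eq:tail}
\end{gather}
Here $\otimes_p$ is the contraction of $p$ indices. The last two conditions also imply that $\sum\sigma_q^2$ is finite and is the limit of the variances.

\medskip
{\bf Two substitutes for pointwise decay.} Summing Lemma \ref{lem:bounds}(iv) over cells gives the Bessel inequality
\begin{equation}\label{eq:bessel}
\int_{E_n}\|\Pi_\theta P\|^2v(\theta)\,d\theta\lesssim\|P\|^2,\qquad P\in\CC_m .
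\end{equation}
We claim also that for fixed $A\ge1$, uniformly in $\theta\in E_n$,
\begin{equation}\label{eq:far}
\sum_{\substack{\text{cells }Q\subset E_n\\ \dist(Q,\theta)\ge2A/n}}\ \sup_{\theta'\in Q}r(\theta,\theta')^2\lesssim\frac1A+o(1).
\end{equation}
Choose $\theta_1\in E$ within $1/n$ of $\theta$, and let $\tau=\tau_m(\theta_1)$. Let $e_1,e_2$ be the orthonormal basis of $V_\theta$ that corresponds to $X_\theta,Y_\theta$. The sine kernel in \eqref{eq:sine} is the reproducing kernel of a Paley--Wiener space in $L^2(\R,w(\theta_1)dt/\pi)$. So, up to locally uniform errors $o(1)$, the functions $m^{-1/2}e_i(\theta+t/m)$ are multiples of $\sin(\tau t)/t$ and of its derivative, of unit norm in this space.

By the uniform Lebesgue point property, the probability measure $e_i^2d\sigma$ therefore gives mass at least $1-C/A-o(1)$ to the $A/m$-neighborhood of $\{\theta,-\theta\}$. The sum of $\chi_Q$ over the cells in \eqref{eq:far} is $O(1/A)$ on this neighborhood, and $O(1)$ elsewhere. Applying Lemma \ref{lem:bounds}(iv) to $e_1$ and $e_2$ gives \eqref{eq:far}.

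\subsection{Verification of Condition \eqref{eq:cross}}
Let $a$ and $b$ be unit tensors of orders $p$ and $q-p$. Letting $\Pi_\theta$ act on the first factor, we have
$$|\langle g_{q,\theta},a\otimes b\rangle|\le\|(\Pi_\theta\otimes\mathrm{Id})a\|\,\|(\Pi_\theta\otimes\mathrm{Id})b\| .$$
By the Cauchy--Schwarz inequality and \eqref{eq:bessel}, $|\langle g_q,a\otimes b\rangle|\lesssim m^{-1/2}$. So $g_q$, viewed as an operator from tensors of order $p$ to tensors of order $q-p$, has norm $O(m^{-1/2})$. Its Hilbert--Schmidt norm is bounded, by \eqref{eq:rq} and \eqref{eq:bessel}. The norm of $g_q\otimes_pg_q$ is at most the product of these two norms.

\subsection{Verification of Condition \eqref{eq:single}}
Let $C_q(t)$ be the value of $\E f_q(0)f_q(t)$ for the stationary process with covariance $\sin t/t$. It is $O((1+|t|)^{-2})$. We have
$$\Var I_q(g_q)=\frac1m\iint_{E_n^2}\E\big(f_q(\theta)f_q(\theta')\big)v(\theta)v(\theta')\,d\theta'd\theta .$$
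Put $\theta'=\theta+t/m$. By \eqref{eq:rq} and \eqref{eq:far}, the range $|t|>A$ contributes $O(1/A)+o(1)$. By \eqref{eq:sine} and $|E_n\setminus E|\to0$, the range $|t|\le A$ contributes
$$\int_E\int_{-A}^A1_{E_n}\Big(\theta+\frac tm\Big)\frac{\tau_m(\theta)^2}3\,C_q(\tau_m(\theta)t)\,dt\,d\theta+o(1).$$
The indicator can be removed, since $E\subset E_n$ and translation is continuous in $L^1$. Letting $A\to\infty$, we obtain
$$\Var I_q(g_q)=c_qs_m+o(1),\qquad c_q=\frac\pi3\int_\R C_q(t)\,dt .$$
We take $c_0=\sum_{q\ge2}c_q$.

\subsection{Verification of Condition \eqref{eq:tail}}
As in \cite{AADL,DNNP}, we separate the diagonal. Let $Z^{>q_0}=\sum_{q>q_0}Z^{(q)}$, and expand $\Var Z^{>q_0}(E_n)$ over pairs of cells. By \eqref{eq:far}, we can fix $A$ so that, for large $n$, $r\le\frac12$ between cells at distance at least $2A/n$. These pairs contribute $O(2^{-q_0}n)$, by \eqref{eq:rq} and \eqref{eq:bessel}. There are $O(An)$ other pairs. It therefore suffices to show that
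$$\lim_{q_0\to\infty}\limsup_{n\to\infty}\ \max_{Q\subset E_n}\Var Z^{>q_0}(Q)=0 .$$

Suppose not. Then there are $\eps>0$ and a sequence of cells $Q$, with $n\to\infty$ and $q_0\to\infty$, for which this variance exceeds $\eps$. Pick $\theta\in Q\cap E$. Along a subsequence, $\tau_m(\theta)\to\tau$ and the intervals $m(Q-\theta)$ converge to an interval $Q_\infty$. By \eqref{eq:sine}, $T_m(\theta+\cdot/m)/\sqrt{K_m(\theta)}$ converges in law, as a random entire function, to the stationary process with covariance $\sin(\tau t)/(\tau t)$.

Almost surely the real zeros of this process are simple and avoid $\partial Q_\infty$. So $Z_m(Q)$ converges in law to its number $Z_\infty$ of zeros in $Q_\infty$. The variances converge as well, because $\|Z_m(Q)\|_4\lesssim1$. For each $q$, \eqref{eq:sine} gives $\Var Z^{(q)}(Q)\to\Var Z_\infty^{(q)}$. It follows that $\Var Z_\infty^{>q_1}\ge\eps$ for every $q_1$. This is impossible, as $Z_\infty\in L^2$. Proposition \ref{prop:good} is proved.

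\section{Proof of Theorems \ref{thm:szego} and \ref{thm:steklov}}\label{sec:proof}

Proposition \ref{prop:good}, for any one choice of $E$, gives $m\lesssim\E N_m(I)\le m$. Put
$$\Delta_m=d_2\Big(\frac{N_m(I)-\E N_m(I)}{\sqrt m},\ \BN\Big(0,\frac{\sqrt3\,c_0\,\E N_m(I)}m\Big)\Big).$$
Given $\delta$, choose $E$ as in Section \ref{sec:chaos}. Let $S$ be the union of the cells of $J$ that do not meet $E$, so that $|S|\le\delta$. By \eqref{eq:outside}, Proposition \ref{prop:good} and the triangle inequality,
$$\Delta_m^2\le C\,\frac{\Var Z_m(S)+\E Z_m(S)}m+o(1),$$
with $C$ absolute. Apply Proposition \ref{prop:small}, let $n\to\infty$, and then let $\delta\to0$. We obtain
$$\frac1n\sum_{m=n}^{2n-1}\Delta_m^2\to0 .$$
Hence the Ces\`aro means of $\Delta_m^2$ tend to zero, and $\Delta_m\to0$ along a set of density one. Under the hypotheses of Theorem \ref{thm:steklov}, the last part of Proposition \ref{prop:small} gives $\Delta_m\to0$ along all $m$.

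Along any sequence on which $\Delta_m\to0$, we have $\Var N_m(I)/\E N_m(I)\to\sqrt3\,c_0$. Comparison with Theorem \ref{thm:known} for the Chebyshev measure shows that $c_0=c_*>0$. So \eqref{eq:CLT} holds along such a sequence, and both theorems follow. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For a regular measure satisfying \eqref{eq:szego}, it is known that $\mu'(x)k_m(x,x)/m\to\nu'(x)$ for almost every $x\in U$ \cite{MNT,Totik1,Totik2}. By bounded convergence, $s_m\to\nu(\cos E)$. Letting $\delta\to0$ in Propositions \ref{prop:small} and \ref{prop:good}, we get $\E N_m(I)/m\to\nu(I)/\sqrt3$. Finally, a measure on $[-1,1]$ with $w>0$ almost everywhere is regular.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In both examples a single Gaussian variable influences $L\gg\sqrt m$ roots at once. The next lemma isolates this mechanism.

\begin{lemma}\label{lem:mode}
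Let $C_1\ge1$, and suppose that an interval $J'\subset(0,\pi)$ satisfies the following conditions.
\begin{enumerate}
\item[(H1)] $Z_m(J')\le C_1L+Y$ with $\|Y\|_2\le C_1$, and $\Var(N_m(I)-Z_m(J'))\le C_1\eta L^2$.
\item[(H2)] $\E Z_m(J')\le0.7L$.
\item[(H3)] There are points $s_1<\dots<s_k$ in $J'$ with $k\ge0.9L$, and a standard normal $\xi$ that is jointly Gaussian with $T_m$, such that $(-1)^j\E(\xi X_{s_j})\ge1/C_1$ for all $j$.
\end{enumerate}
If $\eta$ and $1/L$ are small enough in terms of $C_1$, then
$$\Var N_m(I)\ge cL^2\qquad\text{and}\qquad\E(|\overline N_m|-B)_+^2\le C(\eta+L^{-2}),$$
where $c,B,C>0$ depend only on $C_1$.
\end{lemma}

\begin{proof}
The variables $X_{s_j}-\xi\,\E(\xi X_{s_j})$ are independent of $\xi$ and have variance at most $1$. By Markov's inequality, with probability at least $\frac12$ no more than $k/50$ of them exceed $10$ in modulus. If also $\xi>10C_1$, then the sequence $X_{s_j}$ changes sign at least $0.96k-1\ge0.8L$ times. Together with (H2), this gives $\Var Z_m(J')\gtrsim L^2$.

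By (H1), it follows that $\Var N_m(I)\gtrsim L^2$. Moreover, $N_m(I)$ differs from the bounded variable $\min(Z_m(J'),C_1L)$ by a variable of variance $O(\eta L^2+1)$. This gives the second assertion.
\end{proof}

In the constructions below, $C_1$ and hence $B$ depend only on $\theta_0$. Call a degree $m$ \emph{$k$-bad} for $\mu$ if
$$\Var N_m(I)>km\qquad\text{and}\qquad\E(|\overline N_m|-B)_+^2<1/k .$$
The law of $H_m$ has density proportional to $\exp(-\frac12\int P^2d\mu)$ on the polynomials $P$ of degree at most $m$. It is thus continuous, in total variation, as a function of the moments of $\mu$. So being $k$-bad is an open condition on finitely many moments. By Baire's theorem, it will be enough to create bad degrees by small perturbations of a dense class of weights.

We use the Bernstein--Szeg\H{o} weights $|R(e^{i\theta})|^{-2}$, where $R$ is a real polynomial with $R(0)>0$ and no zeros in the closed unit disc. By the Fej\'er--Riesz theorem, they approximate every positive continuous even function uniformly. For $j>\deg R$ one has \cite{Szego}
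\begin{equation}\label{eq:BS}
\varphi_j(\zeta)=\zeta^jR(1/\zeta),\qquad p_j(\cos\theta)=\sqrt2\,\Re\big(e^{ij\theta}\overline{R(e^{i\theta})}\big).
\end{equation}
Below, $w_0=|R_0|^{-2}$ is a weight of this kind and $n\to\infty$. Implied constants may depend on $\theta_0$ but not on $w_0$. The terms $o(\cdot)$ may depend on $w_0$.

\subsection{Proof of part (a)}
The even weights $w\ge w_*$ form a closed subset of $L^1(\T)$. Those with a $k$-bad degree $m\ge k$ form an open subset of it, and we must show that this subset is dense.

Fix $\eta$ small in terms of $k$. Since $w_*(\theta_0)=0$, every $w\ge w_*$ can be approximated in $L^1$ by Bernstein--Szeg\H{o} weights $w_0>w_*$ with $w_0(\theta_0)/\eta$ as small as we like. Let $\mu_0$ be the measure with weight $w_0$. Take $m=n$, and let $K^0_n$, $T^0_n$ and $t_j\in(0,\pi)$ be the kernel, the random polynomial and the nodes of $\mu_0$. By \eqref{eq:BS}, the nodes are the zeros of $\cos\psi$, where $\psi(\theta)=(n+1)\theta-\arg R_0(e^{i\theta})$. Their spacing is $(1+o(1))\pi/n$. The same formula shows that $K^0_{3n}(z)\lesssim n/w_0(\Re z)$ for $|\Im z|\le22/n$. It also shows that $X^0=T_n^0\sqrt{w_0/n}$ satisfies
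$$\E(X^0)^2=1+o(1),\qquad\E\big((X^0)'\big)^2=\big(\tfrac13+o(1)\big)n^2\qquad\text{near }\theta_0 .$$

Let $L=\lfloor\sqrt{n/\eta}\rfloor$, and let $J'$ be the smallest interval containing the first $L$ nodes after $\theta_0$. With a small constant $\kappa\le1$ to be chosen, put
$$\mu=\mu_0+\kappa L\sum_{t_j\in J'}\frac{\delta_{\cos t_j}}{K_n^0(t_j)} .$$
The added mass is $O(w_0(\theta_0)/\eta)$, which is as small as we like. The atoms can be replaced by narrow bumps without destroying $k$-badness. So it remains to check (H1)--(H3) for $\mu$.

The nodes of $\mu$ are still the $t_j$. The Lagrange polynomials remain orthogonal, and the squared norms of those with $t_j\in J'$ are multiplied by $1+\kappa L$. Hence, up to a positive deterministic factor, $T_n$ has the law of
$$X^0+G\cos\psi,\qquad G(\theta)=\sqrt{\kappa L}\sum_{t_j\notin J'}\frac{c_jg_j}{n(\cos\theta-\cos t_j)} .$$
Here the $g_j$ are standard Gaussians, independent of each other and of $X^0$, and
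$$c_j=\sqrt{nK_n^0(t_j)w_0(t_j)}\ \frac{\sin t_j}{\psi'(t_j)} .$$
Thus $c_j\lesssim1$, and $c_j\asymp1$ for $t_j$ near $\theta_0$. For $\theta\in J'$ let $\lambda=1+n\dist(\theta,\partial J')$. Then
$$\E G^2+n^{-2}\E(G')^2\lesssim\kappa L/\lambda .$$

For any positive smooth deterministic multiple $\widetilde T$ of $T_m$, we have
\begin{equation}\label{eq:v}
v^2\le\E(\widetilde T')^2/\E\widetilde T^2 .
\end{equation}
So $v\le n(1/\sqrt3+C\sqrt{\kappa L/\lambda}+o(1))$ on $J'$, and $\E Z_n(J')\le L(1/\sqrt3+C\sqrt\kappa+o(1))$. We fix $\kappa$ so that (H2) holds.

For (H3), take the points of $J'$ with $\cos\psi=\pm1$ and $\lambda\ge L/100$. Let $\xi=\pm L^{-1/2}\sum g_j$, where the sum is over the first $L$ nodes after $J'$. At the chosen points the process has bounded variance, while $\E(\xi G)$ has constant sign and modulus $\gtrsim\sqrt\kappa$.

The first part of (H1) is Lemma \ref{lem:count}(ii). For the second, divide the rest of $\{\theta\in[0,\pi]:\cos\theta\in I\}$ into cells. We have $K_{3n}\le K_{3n}^0$ and
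$$W_n(\theta_Q)\lesssim w_0(\theta_Q)+\frac{Lw_0(\theta_0)}{1+n\dist(\theta_Q,J')} .$$
Since $L\log n=o(n)$, this gives $\sum\CR_Q\lesssim n$. By Lemma \ref{lem:count}(ii) and (iii), the cells within $C_0/n$ of $\{0,\pi\}$ and the roots outside $[-1,1]$ contribute $O(\log n)$ in $L^2$. Proposition \ref{prop:B} now gives $\Var(N_n(I)-Z_n(J'))\lesssim n\lesssim\eta L^2$. \qed

\subsection{Proof of part (b)}
Consider the even weights $0<w\le1$ with $\log w\in L^p$ for all $p\in(\frac12,1)$. Give this space the topology of convergence of $\log w$ in all these $L^p$. It is completely metrizable, the moments are continuous on it, and the Bernstein--Szeg\H{o} weights $w_0<1$ are dense in it. So it suffices to construct weights $w\to w_0$, as $n\to\infty$, for which every $m\in[n,2n)$ is eventually $k$-bad.

\medskip
{\bf The cluster.} Let $\kappa$ be a small constant to be chosen, and put
$$L=\lceil\sqrt n\log n\rceil,\qquad\rho=\frac{n^2-1}{n^2+1},\qquad\epsilon=\frac1{\kappa Ln},$$
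$$R_1(\zeta)=\frac{1+\epsilon}2(1-\rho\zeta)^L+\frac{1-\epsilon}2(\rho-\zeta)^L .$$
This polynomial has no zeros in the closed unit disc, where $|\rho-\zeta|\le|1-\rho\zeta|$. For $|u|<\pi$ let
$$t=t(u)=L\Big(\frac\pi2+\arctan\big(n^2\tan\tfrac u2\big)\Big).$$
Then $(\rho-e^{iu})/(1-\rho e^{iu})=e^{2it/L}$, and a direct computation gives
\begin{equation}\label{eq:R1}
R_1(e^{iu})=|1-\rho e^{iu}|^Le^{iL(u+\pi)/2}(\cos t-i\epsilon\sin t).
\end{equation}
The function $t$ increases from $0$ to $\pi L$, and
\begin{equation}\label{eq:t}
\dist(t(u),\{0,\pi L\})\lesssim\frac L{n^2|u|}.
\end{equation}

\medskip
{\bf A compensating factor.} Let $M=C_2L\log n$, $\gamma=M\log n/n$ and $\rho_1=1-\gamma$. Define
$$\widetilde R_2(\zeta)=\Big(\frac{\rho_1}\rho\Big)^{L/2}(1-\rho_1\zeta)^{-L}\exp\Big(M\gamma\,\frac{1+\rho_1\zeta}{1-\rho_1\zeta}\Big).$$
At $\zeta=e^{iu}$,
\begin{align*}
\log|R_1\widetilde R_2|={}&M\gamma\,\frac{1-\rho_1^2}{|1-\rho_1e^{iu}|^2}+\frac L2\log\frac{4\sin^2\frac u2+(1-\rho)^2/\rho}{4\sin^2\frac u2+\gamma^2/\rho_1}\\
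&+\log|\cos t-i\epsilon\sin t| .
\end{align*}
Put $\phi(u)=\gamma^2/(\gamma^2+u^2)$. The first term is $\asymp M\phi(u)$. The other two are $O(L\log n)\phi(u)$, as one sees by treating $|u|\le\gamma$ and $|u|>\gamma$ separately and using \eqref{eq:t}. So, for a large absolute constant $C_2$,
\begin{equation}\label{eq:comp}
0\le\log|R_1\widetilde R_2|(e^{iu})\lesssim M\phi(u).
\end{equation}

On $|\zeta|\le1+\gamma/2$ we have $\log\widetilde R_2=O(M)$. Let $R_2$ be the Taylor polynomial of $\widetilde R_2$ of degree $\lfloor n/10\rfloor$. Since $n\gamma=M\log n$, Cauchy's estimates give $R_2/\widetilde R_2=1+o(1)$ on $|\zeta|\le1+\gamma/4$. Now set
$$R(\zeta)=R_0(\zeta)\,(R_1R_2)(e^{-i\theta_0}\zeta)\,(R_1R_2)(e^{i\theta_0}\zeta),\qquad w=|R|^{-2}.$$
This is a Bernstein--Szeg\H{o} weight, and $\deg R<n$. By \eqref{eq:comp}, $w\le(1+o(1))w_0\le1$. For $\frac12<p<1$ we also have
$$\int_\T|\log(w/w_0)|^p\le C_pM^p\gamma+o(1)\to0,$$
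because $M^p\gamma=n^{(p-1)/2+o(1)}$. Thus $w\to w_0$. It remains to check (H1)--(H3) for $n\le m<2n$, with $\eta=n/L^2\to0$ and $J'=\{|\theta-\theta_0|\le10/n\}$.

\medskip
{\bf The kernel.} Write $u=\theta-\theta_0$. By \eqref{eq:R1}, for $\theta\in[0,\pi]$ the function $e^{i(m+1/2)\theta}\overline{R(e^{i\theta})}$ is a positive smooth function times
$$\Phi(\theta)=(\cos t+i\epsilon\sin t)e^{i\psi(\theta)} .$$
Here $\psi$ is real, and $\psi(\theta)-m\theta$ is analytic and $O(M)$ in a complex $c\gamma$-neighborhood of $[0,\pi]$. (For the factor $R_1(e^{i(\theta+\theta_0)})$, note that $R_1(\zeta)=(1+o(1))(1-\rho\zeta)^L$ away from $\zeta=1$.) By Cauchy's estimate, $\psi'=m+o(n)$ in a neighborhood of half that size.

We divide $T_m$ by the positive function above. By \eqref{eq:CD}, \eqref{eq:BS} and symmetrization, its covariance becomes
$$\frac{\Im(\Phi(\theta)\overline{\Phi(\theta')})}{2\sin\frac{\theta-\theta'}2}+\frac{\Im(\Phi(\theta)\Phi(\theta'))}{2\sin\frac{\theta+\theta'}2}.$$
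Let $t'$ be the value of $t$ at $\theta'$, and let $\Delta=\psi(\theta)-\psi(\theta')$. For $\theta,\theta'\in J'$ the covariance equals
\begin{equation}\label{eq:kernel}
\frac{\epsilon\sin(t-t')\cos\Delta+(\cos t\cos t'+\epsilon^2\sin t\sin t')\sin\Delta}{2\sin\frac{\theta-\theta'}2}+O(1).
\end{equation}

The nodes are the zeros of $\Re(e^{i\theta/2}\Phi)$. The argument of $\cos t+i\epsilon\sin t$ increases with $t$ and stays within $\pi/2$ of $t$. So for every interval $Q\subset[0,\pi]$,
\begin{equation}\label{eq:nodes}
\#\{\text{nodes in }Q\}\lesssim1+n|Q|+(\text{increment of }t\text{ over }Q).
\end{equation}

\medskip
{\bf Verification of (H1).} The first part follows from \eqref{eq:nodes} and Lemma \ref{lem:count}(ii). By \eqref{eq:t}, the same facts give $\|Z_m(Q)\|_2\lesssim1$ for every cell outside $J'$. With Lemma \ref{lem:count}(iii), they also bound the number of real roots outside $[-1,1]$ by $O(\log n)$ in $L^2$.

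For $j\ge n$ we have $\varphi_j=\zeta^{j-n}\varphi_n$. So $\mathbf j_\theta(\varphi_j)$ is the image of $\mathbf j_\theta(\zeta^{j-n})$ under an invertible matrix that does not depend on $j$. Dropping the terms $j<n$ from $G_{2m}$ can only increase $\beta_m=\mathbf j_\theta(\varphi_{2m+1})^*G_{2m}^{-1}\mathbf j_\theta(\varphi_{2m+1})$. Since
$$\det\sum_{j<l}\mathbf j_\theta(\zeta^j)\mathbf j_\theta(\zeta^j)^*=\frac{l^2(l^2-1)}{12}$$
and $2m-n\ge n$, we get $\beta_m(\theta)\lesssim1/n$ for all real $\theta$. Proposition \ref{prop:A} now gives $\Var(N_m(I)-Z_m(J'))\lesssim n=\eta L^2$.

\medskip
{\bf Verification of (H2).} Let $\alpha$ be a small constant, and let $J''\subset J'$ be the interval on which $\alpha L\le t\le(\pi-\alpha)L$. Its length is $\asymp1/(\alpha n^2)$. Cover $J'\setminus J''$ by $O(\log n)$ intervals with centers $\theta_0+u\in J'\setminus J''$ and radii $|u|/10$, whose fourfold dilates have bounded overlap. By Lemma \ref{lem:count}(ii), \eqref{eq:t} and \eqref{eq:nodes},
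$$\E Z_m(J'\setminus J'')\lesssim\alpha L+\log n .$$
The implied constant does not depend on $\kappa$. Fix $\alpha\le0.1$ so that this expectation is at most $0.1L$.

On $J''$ use $t$ as the variable. Let $t,t'$ lie in the complex unit disc about a point $t_0\in[\alpha L,(\pi-\alpha)L]$. There $d\theta/dt=(2+o(1))/(Ln^2\sin^2(t_0/L))$. So the analytic continuation of \eqref{eq:kernel}, divided by $n$, equals
\begin{equation}\label{eq:local}
\frac{\sin^2(t_0/L)}{2\kappa}\cdot\frac{\sin(t-t')}{t-t'}+\frac mn\cos t\cos t'+o(1),
\end{equation}
uniformly in $t_0$. By \eqref{eq:v}, the density of zeros in the variable $t$ is at most
$$\frac1\pi\Big(\frac13+\frac{4\kappa}{\sin^2\alpha}+o(1)\Big)^{1/2}.$$
We fix $\kappa$ so small that $\E Z_m(J'')\le0.6L$. This gives (H2).

\medskip
{\bf Verification of (H3).} Let $s_1<s_2<\cdots$ be the points of $J''$ at which $t\in\pi\mathbb Z$. There are at least $0.9L$ of them. For $i\ne j$ we have $m|s_i-s_j|\to0$, so the covariance \eqref{eq:kernel} at $(s_i,s_j)$ is $(-1)^{i+j}m(1+o(1))$. By \eqref{eq:local}, the variances are $O(n/\kappa)$. Hence (H3) holds with $\xi=-X_{s_1}$. This completes the proof of Theorem \ref{thm:sharp}. \qed

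\begin{thebibliography}{99}

\bibitem{AN} A. Aguirre and H. H. Nguyen, \emph{Central limit theorem for real zeros of random Weyl polynomials with general coefficients}, arXiv:2609.06754.

\bibitem{ANW} A. Aguirre, H. H. Nguyen and J. Wang, \emph{Concentration of the number of real roots of random polynomials}, arXiv:2402.08773.

\bibitem{Amb} M. U. Ambroladze, \emph{On the possible rate of growth of polynomials orthogonal with a continuous positive weight}, Math. USSR-Sb. 72 (1992).

\bibitem{AMO} J. Antezana, J. Marzo and J.-F. Olsen, \emph{Zeros of random functions generated with de Branges kernels}, Int. Math. Res. Not. (2017).

\bibitem{ADT} A. Aptekarev, S. Denisov and D. Tulyakov, \emph{On a problem by Steklov}, J. Amer. Math. Soc. 29 (2016).

\bibitem{AADL} D. Armentano, J.-M. Aza\"is, F. Dalmao and J. R. Le\'on, \emph{Central limit theorem for the number of real roots of Kostlan Shub Smale random polynomial systems}, Amer. J. Math. 143 (2021).

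\bibitem{ADL} J.-M. Aza\"is, F. Dalmao and J. R. Le\'on, \emph{CLT for the zeros of classical random trigonometric polynomials}, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016).

\bibitem{AL} J.-M. Aza\"is and J. R. Le\'on, \emph{CLT for crossings of random trigonometric polynomials}, Electron. J. Probab. 18 (2013).

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{Biane} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).

\bibitem{Das} M. Das, \emph{Real zeros of a random sum of orthogonal polynomials}, Proc. Amer. Math. Soc. 27 (1971).

\bibitem{DNNP} Y. Do, H. H. Nguyen, O. Nguyen and I. E. Pritsker, \emph{Central Limit Theorem for the number of real roots of random orthogonal polynomials}, Ann. Inst. H. Poincar\'e Probab. Statist. 60 (2024); arXiv:2111.09015.

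\bibitem{ELS} B. Eichinger, M. Luki\'c and B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{Gass} L. Gass, \emph{Cumulants asymptotics for the zeros counting measure of real Gaussian processes}, arXiv:2112.08247.

\bibitem{GW} A. Granville and I. Wigman, \emph{The distribution of the zeros of random trigonometric polynomials}, Amer. J. Math. 133 (2011).

\bibitem{HSW} A. Huang, Z. Su and X. Wang, \emph{A quantitative CLT for the zeros of random trigonometric polynomials}, arXiv:2610.16986.

\bibitem{KL} M. Kratz and J. R. Le\'on, \emph{Hermite polynomial expansion for non-smooth functionals of stationary Gaussian processes: crossings and extremes}, Stochastic Process. Appl. 66 (1997).

\bibitem{LP} D. S. Lubinsky and I. E. Pritsker, \emph{Variance of real zeros of random orthogonal polynomials}, arXiv:2101.06727.

\bibitem{LP2} D. S. Lubinsky and I. E. Pritsker, \emph{Variance of real zeros of random orthogonal polynomials for varying and exponential weights}, Electron. J. Probab. 27 (2022).

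\bibitem{LPX} D. S. Lubinsky, I. E. Pritsker and X. Xie, \emph{Expected number of real zeros for random linear combinations of orthogonal polynomials}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, \emph{Szeg\H{o}'s extremum problem on the unit circle}, Ann. of Math. 134 (1991).

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{Rak} E. A. Rakhmanov, \emph{On Steklov's conjecture in the theory of orthogonal polynomials}, Mat. Sb. 108 (1979).

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Part 1, American Mathematical Society, 2005.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Totik1} V. Totik, \emph{Asymptotics for Christoffel functions for general measures on the real line}, J. Anal. Math. 81 (2000).

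\bibitem{Totik2} V. Totik, \emph{Universality and fine zero spacing on general sets}, Ark. Mat. 47 (2009).

\bibitem{Xie} X. Xie, \emph{Statistics of the number of real zeros of random orthogonal polynomials}, Ph.D. thesis, Oklahoma State University, 2016.

\end{thebibliography}

\end{document}
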